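# The transition at $q=4$ of the triangular-lattice chromatic polynomial on a torus of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram near $q=4$ of the chromatic polynomial of toroidal triangular-lattice strips, for every width $L\ge5$. If $3\nmid L$, exactly two transfer-matrix eigenvalues compete, one with no bridges and one with two. They cross precisely at $q=4$ with different slopes, so the transition is of first order, and the chromatic zeros of the $L\times N$ torus approach $4$ at the rate $1/N$. If $3\mid L$, a neighborhood of $4$ is free of zeros for large $N$. Jacobsen and Salas found this dependence on $L \bmod 3$ exactly for $L\le7$ and numerically for $L\le12$. The proof combines an ordering of the transfer matrices of Tait colorings with an inequality for planar bipartite webs.

## 1 Introduction

The chromatic polynomial counts the proper $q$-colorings of a graph, which are the ground states of the Potts antiferromagnet. For a lattice strip of width $L$ and length $N$ it is a finite sum of terms $\alpha(q)\lambda(q)^N$, where the $\lambda$ are eigenvalues of a transfer matrix. As $N\to\infty$, its zeros gather at isolated points and along a limiting curve $\mathcal B_L$ [2]. We take $\mathcal B_L$ to be the set of points where two eigenvalue branches with nonconstant ratio both have maximal modulus. Its real points are the phase transitions of the infinitely long strip, and $q_0(L)$ denotes the largest of them.

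Baxter's solution of the triangular lattice [3] places the end of the critical interval at $q_c=4$. A strip of finite width need not reproduce this value. Beraha and Kahane [4] showed that the cylinder of width four does, and Royle [5] used that cylinder to obtain real zeros tending to $4$. Chang and Shrock [6] solved the torus of the same width.

Jacobsen and Salas [1] computed the toroidal curves $\mathcal B_L$ exactly for $L\le7$, and $q_0(L)$ numerically for $L\le12$. They found $q_0(L)=4$ for $L=2,4,5,7,8,10,11$, and $q_0(L)<4$ for $L=3,6,9,12$. Their Conjecture 5.5 asserts that $q_0(L)=4$ whenever $3\nmid L$, and their Conjecture 5.8 identifies the phases on the two sides.

Later work has studied this model by Bethe Ansatz, conformal field theory and numerical methods [7, 8]. The recent all-width analysis of Mactabi [9] concerns other, planar, triangulations near the Beraha numbers. We know of no published proof that the crossing at $4$ occurs for any width beyond those solved explicitly.

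Let $P_{L,N}(q)$ be the chromatic polynomial of the $L\times N$ triangular torus. Write $T_0$ for the block of the transfer matrix with no bridges, and $T_{2,1}$ for the symmetric block with two bridges (see Section 2.1).

**Theorem 1.1.** *Let $L=3$ or $L\ge5$. There are a disc $U$ centered at $4$ and a number $\theta<1$, both depending on $L$, with the following properties.*

*(a) If $3\mid L$, a simple eigenvalue $\lambda_0(q)$ of $T_0$ is strictly dominant in $U$. Hence $P_{L,N}=\lambda_0^N(1+O(\theta^N))$ in $U$, and $\mathcal B_L\cap U=\varnothing$.*

*(b) If $3\nmid L$, the blocks $T_0$ and $T_{2,1}$ have simple eigenvalues $\lambda_0(q)$ and $\lambda_2(q)$ that exceed all others in modulus in $U$, and*

$$P_{L,N}(q)=\lambda_0(q)^N+\frac{q(q-3)}2\,\lambda_2(q)^N+O\big(\theta^N|\lambda_0(q)|^N\big).\tag{1.1}$$

*They satisfy*

$$\lambda_0(4)=\lambda_2(4)=\Lambda>0,\qquad \kappa:=\frac{\lambda_0'(4)-\lambda_2'(4)}{\Lambda}>0.\tag{1.2}$$

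*The set $\mathcal B_L\cap U$ is an analytic arc crossing the real axis orthogonally at $4$, with $\lambda_2$ dominant on its left and $\lambda_0$ on its right. For each fixed $j\in\mathbb Z$ and all large $N$, there is a chromatic zero at*

$$q=4+\frac{\log2+(2j+1)\pi i}{\kappa N}+O(N^{-2}).\tag{1.3}$$

Together with the cases $L=2,4$ in [1], this gives, for every $L\ge2$,

$$4\in\mathcal B_L\iff 3\nmid L .$$

**Remark.** The theorem proves the existence, exact location and order of the conjectured transition, and it confirms the conjectured sectors and amplitudes on both sides. It gives $q_0(L)\ge4$ for $3\nmid L$. The remaining assertion of Conjecture 5.5, that there is no further real crossing to the right of $U$, is not proved here.

Section 2 sets up the transfer matrices. Section 3 finds the dominant eigenvalues at $q=4$, and Section 4 compares their slopes. Section 5 completes the proof and gives two further consequences, and Section 6 summarizes the results. The inequality used in Section 4 is proved in Appendix A.

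## 2 Transfer matrices with toroidal boundary conditions

### 2.1 Sectors and amplitudes

The torus has vertex set $\mathbb Z_L\times\mathbb Z_N$, with $L,N\ge3$. The vertex $(x,y)$ is joined to $(x+1,y)$, $(x,y+1)$ and $(x-1,y+1)$. The layer between rows $y$ and $y+1$ consists of $L$ *up* triangles $\{(x,y),(x+1,y),(x,y+1)\}$ and $L$ *down* triangles.

We use the Fortuin–Kasteleyn expansion, in which an edge set $F$ has weight $(-1)^{|F|}$ times a factor $q$ per cluster. A state with $\ell$ bridges is a non-crossing partition of the current row with $\ell$ marked blocks, whose clusters all reach the far end of the cylinder.

When a layer is added, an unmarked cluster that is left behind gives a factor $q$. The result is zero if a marked cluster is left behind or if two marked clusters merge. For $\ell\ge2$, a cyclic shift of the marks gives a factor $\zeta$, where $\zeta^\ell=1$. These rules define matrices $T_0$, $T_1$ and $T_{\ell,\zeta}$ whose entries are polynomials in $q$.

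Richard and Jacobsen [10] proved that

$$P_{L,N}(q)=\operatorname{tr}T_0^N+(q-1)\operatorname{tr}T_1^N+\sum_{\ell=2}^L\ \sum_{\zeta^\ell=1}b_{\ell,\zeta}(q)\operatorname{tr}T_{\ell,\zeta}^N ,\tag{2.1}$$

where the $b_{\ell,\zeta}$ are polynomials independent of $N$, with

$$b_{2,1}=\tfrac12q(q-3),\qquad b_{2,-1}=\tfrac12(q-1)(q-2).$$

At $q=4$, the four amplitudes with $\ell\le2$ are therefore $1,3,2,3$.

### 2.2 The loop representation

We need a sector-by-sector form of the mapping to the hexagonal-lattice loop model of Nienhuis [11] and Baxter [3]; see also [7]. A *loop configuration* is a set of disjoint oriented cycles on the dual lattice. Its *flux* is the net number of upward crossings of a row. Let $w$ be the net number of crossings of the column $x=0$, let $e$ be the number of unvisited triangles, and let $d$ be the number of left turns minus the number of right turns.

**Lemma 2.1.** *Let $q=4\cos^2\gamma$ with $0\le\gamma<\pi/2$, and let $\ell\ge2$. With a suitable sign convention for $w$,*

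$$\operatorname{tr}T_{\ell,\zeta}^N=(-1)^{LN}\sum_{\text{flux}=\ell}(2\sin\gamma)^{e}\,\exp\!\Big[id\Big(\frac\pi2-\frac{2\gamma}3\Big)\Big]\zeta^{w}.\tag{2.2}$$

*Proof.* The states with $\ell$ bridges are the link states with $2\ell$ defects of the periodic Temperley–Lieb algebra, with loop weight $\sqrt q$ and twist $\zeta$. For generic parameters, this module is isomorphic to the sector $S^z=\ell$ of the twisted six-vertex representation [12]. By continuity, their traces agree for all parameters.

The six-vertex trace is a sum over edge sets $F$ and over orientations of the cluster boundaries with flux $2\ell$ through a row. If the flux through the column is $2w$, the summand is

$$(-1)^{|F|}q^{(LN-|F|)/2}\zeta^w,$$

multiplied by $z^{\vartheta/2\pi}$ for each turn through an angle $\vartheta$, where $z=e^{i\gamma}$.

A cluster boundary passes once through each corner of each triangle. Give the corner the sign $\varepsilon=+1$ if the arrow runs counterclockwise about the vertex, and $\varepsilon=-1$ otherwise. The corner has weight $z^{\varepsilon/6}$. A boundary running along one side of an edge of $F$ gains $z^{-\varepsilon/2}$.

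Let $\varepsilon,\eta$ be the signs at the two ends of an edge on one side, and $\varepsilon',\eta'$ the corresponding signs on the other side. Summing over the presence of that edge gives

$$[\varepsilon=\varepsilon'][\eta=\eta']-q^{-1/2}z^{-(\varepsilon+\varepsilon')/2}[\varepsilon=\eta][\varepsilon'=\eta'],$$

where brackets denote indicators. This is nonzero in only two cases:

- If $\varepsilon=\varepsilon'=-\eta=-\eta'$, it equals $1$. We then draw the dual edge, oriented with the positive corners on its left. It carries two parallel arrows.
- If $\varepsilon=\eta$ and $\varepsilon'=\eta'$, it equals $v_\varepsilon v_{\varepsilon'}$, where $v_\varepsilon=\varepsilon\,q^{-1/4}z^{\varepsilon/2}$.

A triangle with three equal signs is unvisited, and its total weight is

$$\sum_\varepsilon z^{\varepsilon/2}v_\varepsilon^3=iq^{-1/4}\cdot2\sin\gamma .$$

In a triangle with signs $\varepsilon,\varepsilon,-\varepsilon$, the drawn path turns left for $\varepsilon=-1$ and right for $\varepsilon=1$. Its weight is

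$$z^{\varepsilon/6}v_\varepsilon=iq^{-1/4}e^{-i\varepsilon(\pi/2-2\gamma/3)}.$$

The $2LN$ factors $iq^{-1/4}$ combine with $q^{LN/2}$ to give $(-1)^{LN}$. ∎

## 3 Dominant eigenvalues at $q=4$

### 3.1 Tait colorings

A *Tait coloring* labels the edges by $1,2,3$ so that every triangle has all three labels. We use the row-to-row transfer matrix of this model, studied by Baxter [13].

In a layer, let $s=(s_0,\dots,s_{L-1})$ and $s'$ be the words of labels on the lower and upper rows, and let $c_x$ be the label of the vertical edge at $x$. The diagonal labels are determined by these, and the constraints become

$$c_x\ne s_x,\qquad \{c_x,s_x\}=\{c_{x+1},s'_x\}\qquad(x\in\mathbb Z_L).\tag{3.1}$$

Thus $s$ and $s'$ have the same *content* $n=(n_1,n_2,n_3)$, where $n_a$ counts the letter $a$.

For $g=(g_1,g_2,g_3)$, let $A_n(g)$ be the matrix, indexed by words of content $n$, whose $(s,s')$ entry is the sum of $g_{c_0}$ over the solutions of (3.1). Put $A_n=A_n(1,1,1)$, and let $\Lambda_n$ be its spectral radius. This number is symmetric in $n_1,n_2,n_3$.

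**Lemma 3.1.** *Suppose that $n_1,n_2,n_3\ge1$.*

*(a) $\Lambda_n^{-N}A_n^N\to\psi\psi^{\mathsf T}$ exponentially fast, for a unit vector $\psi$ with positive entries.*

*(b) If $g_1,g_2,g_3$ have modulus one and are not all equal, then $A_n(g)$ has spectral radius less than $\Lambda_n$.*

*Proof.* Let $s$ and $\tilde s$ differ by the exchange of distinct letters $a,b$ at cyclically adjacent sites $j,j+1$. We claim that they have solutions of (3.1) with the same upper word and the same vertical labels, except that $c_{j+1}$ is $a$ in one and $b$ in the other.

Let $c$ be the third letter, and let $i$ be its last position before $j$ in the cyclic order. In both solutions put $c_{i+1}=\dots=c_j=c$. Take $c_{j+1}=s_j$ in the first and $c_{j+1}=\tilde s_j$ in the second. Both then have $s'_j=c$, and both have the pair $\{a,b\}$ at site $j+1$.

Continue around the row, making the same choices in both solutions. At each site $x$, choose $c_{x+1}$ from the available pair so that it differs from $s_{x+1}$. On reaching $i$ we have $c_i\ne c=s_i$, so the initial choice $c_{i+1}=c$ is allowed. This proves the claim.

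Adjacent exchanges connect all words of content $n$. Hence $A_nA_n^{\mathsf T}$ is irreducible, and its largest eigenvalue is simple, with a positive unit eigenvector $\psi$.

Shifting the $2L$ non-horizontal labels of a layer by one step shows that $A_n(s,s')=A_n(s',Ss)$, where $S$ is the cyclic shift. Since $A_n$ commutes with $S$, it is normal. Thus $\psi$ is a left and right eigenvector of $A_n$ with eigenvalue $\|A_n\|=\Lambda_n$, and the norm of $A_n$ on $\psi^\perp$ is smaller. This proves (a).

For (b), suppose that $A_n(g)$ has a unit eigenvector $v$ with eigenvalue of modulus at least $\Lambda_n$. Then

$$\Lambda_n\le|v^*A_n(g)v|\le|v|^{\mathsf T}A_n|v|\le\Lambda_n .$$

So $|v|=\psi$, and all the terms $\overline{v(s)}\,g_{c_0}v(s')$ have the same argument. The claim with $j=0,\dots,L-2$ shows that $\arg v$ is constant. The claim with $j=L-1$ then gives $g_a=g_b$ for all $a,b$, a contradiction. ∎

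### 3.2 Ordering of the contents

The strict inequality in the next lemma uses the $SU(3)$ symmetry of this model [14], in the manner of Lieb and Mattis [15].

**Lemma 3.2.** *Let $n_1\ge n_2+2$ and $n'=(n_1-1,n_2+1,n_3)$. Then $\Lambda_n\le\Lambda_{n'}$. The inequality is strict if $n_1\equiv n_2\pmod2$ and $n_3\ge1$.*

*Proof.* The sum of the entries of $A_n^N$ counts the Tait colorings of content $n$ of a cylinder with $N$ layers. Fix the edges labeled $3$. The duals of the other edges form cycles and paths, each with two alternating labelings.

A path with both ends on the lower row has different labels at its ends, because up and down triangles alternate along it. Suppose that $k$ paths join the two boundary rows. The number of completions of content $n$ is then

$$\binom{k}{(k+n_1-n_2)/2}$$

times a power of two that is the same for $n$ and $n'$. The binomial coefficient does not decrease when $n$ is replaced by $n'$. Summing and taking $N$th roots gives $\Lambda_n\le\Lambda_{n'}$.

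For strictness, add an auxiliary copy of $\mathbb C^3$ to $(\mathbb C^3)^{\otimes L}$, and let $\Pi_x$ exchange it with the factor $x$. Define

$$M(g)=\operatorname{tr}_{\rm aux}\big[\operatorname{diag}(g)\,(1-\Pi_{L-1})\cdots(1-\Pi_0)\big].$$

Its matrix elements are sums over the solutions of (3.1), with weight $g_{c_0}$ and a sign $-1$ for each $x$ with $c_{x+1}=s_x$.

The steps $c_xs_x\to s'_xc_{x+1}$ turn the word $c_0s$ into $s'c_0$. A step with a minus sign leaves the word unchanged, and every other step transposes two distinct adjacent letters. Counting inversions, we find that the total sign is

$$(-1)^{\operatorname{inv}(s)+\operatorname{inv}(s')+n_{c_0}}.$$

On words of content $n$, therefore, $M(g)$ has the same spectrum as $A_n(\hat g)$, where $\hat g_a=(-1)^{n_a}g_a$.

Choose $g_a=(-1)^{n_a}$. Since $g_1=g_2$, the operator $M(g)$ commutes with the action of $\mathfrak{sl}_2$ on the letters $1,2$. The lowering operator from content $n$ to content $n'$ is injective, because $n_1>n_2$. It follows that $\Lambda_n$ is an eigenvalue of $A_{n'}(-1,-1,1)$. Lemma 3.1(b) gives $\Lambda_n<\Lambda_{n'}$. ∎

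From now on $L=3$ or $L\ge5$. Define

$$m=\begin{cases}(k,k,k)&\text{if }L=3k,\\ (k+1,k+1,k-1)&\text{if }L=3k+1,\\ (k,k,k+2)&\text{if }L=3k+2,\end{cases}\qquad\Lambda=\Lambda_m .\tag{3.2}$$

All entries of $m$ are positive. The *spread* of a content is its largest entry minus its smallest.

**Corollary 3.3.** *Every content $n$ of spread at least $3$ has $\Lambda_n<\Lambda$.*

*Proof.* In the three cases of (3.2), let $m^+$ be $(k+1,k,k-1)$, $(k+2,k,k-1)$ and $(k+2,k+1,k-1)$, respectively. The largest entry of $n$ is at least that of $m^+$, and its smallest entry is at most $k-1$. Hence $n$ majorizes $m^+$, and moves as in Lemma 3.2 take it to a permutation of $m^+$. One more move, between two entries of equal parity, gives a permutation of $m$. The inequality for this last move is strict. ∎

### 3.3 Multiplicities

**Proposition 3.4.** *At $q=4$, every sector with $\ell\ge3$ has spectral radius less than $\Lambda$. No sector has an eigenvalue of modulus at least $\Lambda$ other than $\Lambda$ itself. The algebraic multiplicities of $\Lambda$ in the four sectors with $\ell\le2$ satisfy*

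$$\mu_0+3\mu_1+2\mu_{2,1}+3\mu_{2,-1}=\begin{cases}1&\text{if }3\mid L,\\3&\text{if }3\nmid L.\end{cases}\tag{3.3}$$

*Proof.* Put $\gamma=0$ in (2.2). Only configurations visiting every triangle remain, and each has weight of modulus one. Label an edge $1$ if it is crossed into its up triangle, $2$ if it is crossed the other way, and $3$ if it is not crossed. This gives a Tait coloring with $n_1-n_2=\ell$. Hence

$$|\operatorname{tr}T_{\ell,\zeta}(4)^N|\le\sum_{n_1-n_2=\ell}\operatorname{tr}A_n^N .$$

The spectral radius of a matrix $T$ is $\limsup|\operatorname{tr}T^N|^{1/N}$, so Corollary 3.3 proves the first assertion.

Next identify the four vertex colors with $\mathbb Z_2^2$ and the three labels with its nonzero elements. Label each edge by the sum of the colors of its ends. A Tait coloring arises in this way exactly when its sums along a row and along a column both vanish, and it then arises four times.

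The row condition says that $n_1,n_2,n_3$ have equal parity. The column condition can be imposed by averaging over the four characters $\chi$ of $\mathbb Z_2^2$. Thus

$$P_{L,N}(4)=\sum_{n_1\equiv n_2\equiv n_3\ (2)}\ \sum_\chi\operatorname{tr}A_n(\chi)^N .$$

Each content in this sum is a permutation of $m$ or has spread at least $4$. A nontrivial character is nonconstant on the three labels. By Lemma 3.1 and Corollary 3.3,

$$P_{L,N}(4)=\nu\Lambda^N+O(\rho^N)$$

for some $\rho<\Lambda$, where $\nu\in\{1,3\}$ is the number of distinct permutations of $m$.

Compare this with (2.1). The sectors with $\ell\le2$ have positive amplitudes, so their eigenvalues cannot cancel. Matching the poles of $\sum_NP_{L,N}(4)t^N$ gives the remaining assertions. ∎

**Remark.** For $L=5$, group the words of content $(1,1,3)$ according to whether the two rare letters are adjacent. Then $A_m$ reduces to $\left(\begin{smallmatrix}2&2\\2&4\end{smallmatrix}\right)$, so $\Lambda=3+\sqrt5$. This agrees with the $\ell=0$ quadratic in [1, Section 4.4], which becomes $\xi^2-6\xi+4$ at $q=4$. For $L=2,4$, the content $m$ has a zero entry and Lemma 3.1 does not apply.

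## 4 Slopes of the dominant eigenvalues

Throughout this section $3\nmid L$. Equation (3.3) does not yet identify the dominant sectors. Nor does it exclude two branches that coincide for all $q$, as some eigenvalues of different sectors do [1]. We settle both points by closing the cylinder with two caps.

### 4.1 Webs with two poles

A *web* is a bipartite multigraph drawn on the sphere, with black and white vertices. All vertices have degree three, except for one black and one white vertex of degree two, called the *poles*. Edges are directed from black to white. Disconnected webs and oriented circles without vertices are allowed. Without the poles, these are the $A_2$ webs of Kuperberg [16].

A *$q$-coloring* of a web $W$ colors its regions so that the two sides of every edge or circle differ. Each pole sees a pair of colors. Let $r\in\{0,1,2\}$ be the size of the intersection of the two pairs, and put

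$$\varphi(2)=1,\qquad\varphi(1)=-\frac1{q-2},\qquad\varphi(0)=\frac2{(q-2)(q-3)} .$$

Define

$$Z_0(W;q)=\sum_{\text{colorings}}1,\qquad Z_2(W;q)=\sum_{\text{colorings}}\varphi(r).$$

The number of colorings with given $r$ is a polynomial in $q$. So both sums extend from the integers $q\ge4$ to rational functions that are regular at $4$.

For a fixed pair of colors $\beta$, set $f(a,b)=\varphi(|\{a,b\}\cap\beta|)$ for $a\ne b$, and $f(a,a)=0$. The values of $\varphi$ have been chosen so that

$$f(a,b)=f(b,a),\qquad f(a,a)=0,\qquad\sum_bf(a,b)=0 .\tag{4.1}$$

For $q=4$, label each edge by the sum in $\mathbb Z_2^2$ of the colors on its two sides. The two edges at the black pole have the same label. Assign the flow $0$ to that label, and the flows $+1$ and $-1$ to the other two.

This flow is conserved at every vertex other than the white pole, and hence at the white pole too. The two poles therefore carry the same label, an obstruction of the kind found by Fisk [17]. In particular $r\ne1$, and so

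$$Z_0(W;4)=Z_2(W;4).\tag{4.2}$$

Let $H$ be the net flow across a path from one pole to the other. It is independent of the path, and $H^2$ is independent of the choice of signs. It is a difference of one component of the usual height function of Tait colorings [18].

**Lemma 4.1.** *Every web satisfies*

$$Z_0'(W;4)-Z_2'(W;4)\ \ge\ \frac32\sum_{4\text{-colorings}}H^2 .$$

The proof is in Appendix A.

### 4.2 Capped cylinders

Take the dual of a cylinder with $N$ layers, with up triangles black and down triangles white. It has $L$ dangling edges at each end. Close the lower end as follows.

- If $L=3k+2$, join two consecutive edges to a white pole.
- If $L=3k+1$, split four consecutive edges into two consecutive pairs. Join each pair to a new white vertex, and join these two vertices to a black pole.
- In both cases, split the remaining edges into consecutive triples and join each triple to a new white vertex.

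Close the upper end in the same way with black and white exchanged. Call the resulting web $W_N$.

If the poles have label $3$, every row has content $m$. Each cap accepts at least one word of that content. Lemma 3.1(a) therefore gives

$$Z_0(W_N;4)\sim C\Lambda^N,\qquad C>0 .\tag{4.3}$$

**Lemma 4.2.** *There are vectors independent of $N$, with entries rational in $q$ and regular at $4$, such that*

$$Z_0(W_N;q)=u_0^{\mathsf T}T_0^Nv_0,\qquad Z_2(W_N;q)=u_2^{\mathsf T}T_{2,1}^Nv_2 .$$

*Proof.* The regions of $W_N$ are the vertices of the cylinder, with non-crossing identifications in the two boundary rows. The first formula is the Fortuin–Kasteleyn expansion for this planar graph.

For the second, let $q\ge4$ be an integer, and let $f$ correspond to a fixed pair $\beta$. To a partition with two marked blocks, associate the following function of the colors in a row. It vanishes unless the colors are constant on each block, and it then equals $f$ of the two marked colors.

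By (4.1), the order of the marks is irrelevant, merging them gives zero, and summing over the color of a marked cluster that is left behind gives zero. An unmarked cluster that is left behind gives $q$. These are exactly the rules of $T_{2,1}$.

The initial state is the partition defined by the lower cap, with the two regions at its pole marked. Both regions reach the pole, so this is an allowed state. Finally, sum over $\beta$ and over the colorings of the upper cap that show $\beta$ at its pole. For each state the result is a combination of the $\varphi(r)$ with polynomial coefficients, which defines $u_2$. The identity holds for all integers $q\ge4$, hence identically. ∎

By (4.2), (4.3) and Lemma 4.2, both $T_0(4)$ and $T_{2,1}(4)$ have spectral radius at least $\Lambda$. Proposition 3.4 now forces

$$\mu_0=\mu_{2,1}=1,\qquad\mu_1=\mu_{2,-1}=0 .\tag{4.4}$$

Let $\lambda_0(q)$ and $\lambda_2(q)$ be the analytic continuations of these two simple eigenvalues. Let $\Lambda(t)$ be the spectral radius of $A_m(e^t,e^{-t},1)$ for real $t$, and put

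$$\sigma^2=(\log\Lambda(t))''\big|_{t=0}.$$

**Proposition 4.3.** *The number $\kappa$ in (1.2) satisfies $\kappa\ge\frac32\sigma^2>0$.*

*Proof.* Choose a $4$-coloring of $W_N$ uniformly at random. By symmetry we may condition on the poles having label $3$. Let $X_y$ be $1$, $-1$ or $0$ according as $c_0$ is $1$, $2$ or $3$ in layer $y$. A path along the column $x=0$ gives $H=\pm\sum_yX_y+O(1)$.

The moment generating function of $\sum_yX_y$ is obtained by replacing $A_m$ with $A_m(e^t,e^{-t},1)$. Since $m_1=m_2$, the function $\Lambda(t)$ is even. Lemma 3.1(a) and analytic perturbation of a simple eigenvalue give

$$\mathbb E H^2=\sigma^2N+o(N).\tag{4.5}$$

Here $\sigma^2$ is the asymptotic variance of the centered additive functional $X$ of a finite irreducible Markov chain. In that chain, a layer from $s$ to $s'$ has probability $\psi(s')/(\Lambda\psi(s))$. The standard martingale decomposition gives

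$$\sigma^2=\mathbb E\big(X+h(s')-h(s)\big)^2$$

in the stationary state, for some function $h$. If $\sigma^2=0$, then $X=h(s)-h(s')$ on every layer. The matrix $A_m(i,-i,1)$ would then be conjugate to $A_m$, contrary to Lemma 3.1(b). So $\sigma^2>0$.

By Lemma 4.2 and (4.2)–(4.4), on a small complex disc about $4$ we have

$$Z_j(W_N;q)=C_j(q)\lambda_j(q)^N\big(1+O(\theta^N)\big),\qquad j=0,2,$$

with $C_j$ analytic and nonzero and $\theta<1$. Taking logarithmic derivatives, using Cauchy's estimate for the error, gives

$$\frac{Z_0'(W_N;4)-Z_2'(W_N;4)}{Z_0(W_N;4)}=\kappa N+O(1).$$

By Lemma 4.1, the left side is at least $\frac32\mathbb EH^2$. Divide by $N$ and use (4.5). ∎

## 5 Discussion

### 5.1 The limiting curve near $q=4$

*Proof of Theorem 1.1.* If $3\mid L$, equation (3.3) forces $\mu_0=1$ and all other multiplicities to vanish. Part (a) follows from (2.1) and the continuity of eigenvalues.

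If $3\nmid L$, the same reasoning with (4.4) gives (1.1), and Proposition 4.3 gives (1.2). The function

$$\log(\lambda_0/\lambda_2)=\kappa(q-4)+O\big((q-4)^2\big)$$

is a local conformal coordinate that is real on the real axis. Near $4$, the curve $\mathcal B_L$ is the preimage of the imaginary axis. This proves the assertions about the arc and the two phases.

Finally, uniformly for bounded $z$,

$$\frac{P_{L,N}(4+z/N)}{\lambda_2(4+z/N)^N}=e^{\kappa z}+2+O(N^{-1}).$$

The zeros of $e^{\kappa z}+2$ are simple, so Rouché's theorem gives (1.3). ∎

In particular, the $q$-derivative of the free energy per site jumps at $4$ by $\kappa/L\ge3\sigma^2/(2L)$.

### 5.2 A further transition below $q=4$

Jacobsen and Salas also observed a transition slightly below $4$. We can prove that a transition occurs between $3$ and $4$ for four of the six residues of $L$ modulo six.

**Corollary 5.1.** *If $3\mid L$, then $\mathcal B_L$ meets $[3,4)$. If $L\ge5$ is odd and $3\nmid L$, then $\mathcal B_L$ meets $[2+\sqrt2,4)$.*

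*Proof.* Suppose not. The eigenvalue that dominates just below $4$ then remains simple and strictly dominant on the whole interval, because a first tie would be a point of $\mathcal B_L$. It is real, being the unique dominant eigenvalue of a real matrix.

For $\ell=L$ there are two loop configurations per layer in (2.2), so $T_{L,1}$ has the eigenvalue $(-1)^L2$. The dominant eigenvalue therefore has modulus at least $2$, and it stays positive.

If $3\mid L$, it has amplitude $1$, so $P_{L,N}(3)\to\infty$. This is impossible, since the graph has at most six $3$-colorings.

In the other case it belongs to $T_{2,1}$. Put $\gamma=\pi/8$ in (2.2), which corresponds to $q=2+\sqrt2$. A contractible loop has $d=\pm6$, so its two orientations have total weight $-2\cos4\gamma=0$. A noncontractible loop has $d=0$. Hence $(-1)^{LN}\operatorname{tr}T_{2,1}^N\ge0$. For odd $L$ and large odd $N$, this contradicts the positivity of the dominant eigenvalue. ∎

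### 5.3 Comparison with cylindrical boundary conditions

The chromatic polynomial of a cylinder with free ends involves only $T_0$. For $L=3$ and all $L\ge5$, we have shown that $\Lambda$ is a simple, strictly dominant eigenvalue of $T_0(4)$. Its amplitude on the cylinder is nonzero, since the $4$-colorings of content $m$ already number at least a constant times $\Lambda^N$.

A fixed disc about $4$ is therefore free of zeros for all long cylinders of such a width. The Beraha–Kahane example [4] is thus the only width $L\ge3$ for which the zeros of these cylinders approach $4$.

## 6 Conclusions

The following features of the triangular-lattice phase diagram now hold for all $L\ge5$.

- The toroidal strip has a transition at exactly $q=4$ if and only if $3\nmid L$. The dependence on $L\bmod3$ comes from the most balanced Tait content with entries of equal parity, which has one permutation if $3\mid L$ and three otherwise.
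- The transition is of first order. It separates the two-bridge phase of amplitude $q(q-3)/2$ from the phase without bridges, and the jump in slope is bounded below by a height variance.
- The nearby chromatic zeros follow the law (1.3). On the cylinder of the same width there is no transition at $4$.

We have not excluded additional real crossings above $4$, nor proved that the lower transition converges to Baxter's value $3.81967\ldots$. The square-lattice analogue at $q=3$ [1, Conjecture 5.1] also remains open here, because we have no positive model that bounds its higher sectors as Tait colorings do at $q=4$.

## Appendix A. A combinatorial inequality

We prove Lemma 4.1. Write

$$D(W)=Z_0'(W;4)-Z_2'(W;4),\qquad V(W)=\sum_{4\text{-colorings}}H^2 .$$

We show that $D\ge\frac32V$ by induction on the number of vertices, and then on the number of components. The two-sided and four-sided face reductions are classical [19], and at $q=4$ they become the web relations of [16].

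**Disconnected webs.** Counting edge ends modulo three shows that both poles lie in one component $W'$. By symmetry among the colors, each coloring of $W'$ has the same number $p(q)$ of extensions to $W$, with $p$ a polynomial and $p(4)\ge0$. The other components do not affect $H$, since the path may be taken close to $W'$. By (4.2), $D(W)=p(4)D(W')$ and $V(W)=p(4)V(W')$.

We may now assume that $W$ is connected. If it has a cut edge, it has no colorings and $D=V=0$. Otherwise, since its degrees are at most three, each face is bounded by an even cycle.

If a two-sided face contains a pole, its other vertex must be the other pole, as a third edge would be a cut edge. Then $W$ is a $2$-cycle, $Z_0=Z_2=q(q-1)$, and $D=V=0$. Assume from now on that every face at a pole has at least four sides.

**A two-sided face without poles.** Replace the face and its two outer edges by one edge, obtaining $W'$. Then $Z_j(W)=(q-2)Z_j(W')$ for $j=0,2$, and $H$ is unchanged. So $D(W)=2D(W')$ and $V(W)=2V(W')$.

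**A four-sided face without poles.** Let $a,b,c,d$ be the surrounding colors in cyclic order. Consecutive ones differ, so the face can be colored in $q-4+[a=c]+[b=d]$ ways. Hence

$$Z_j(W)=Z_j(W_1)+Z_j(W_2)+(q-4)Z_j(W_\times).$$

Here $W_1,W_2$ are the webs obtained by removing the face and joining its outer edges in the two planar ways. The graph $W_\times$ is obtained by shrinking the face to a point.

Although $W_\times$ is not a web, $Z_0$ and $Z_2$ are defined for it in the same way. Since $\varphi\le1$ at $q=4$, we have $Z_0(W_\times;4)\ge Z_2(W_\times;4)$. Therefore

$$D(W)\ge D(W_1)+D(W_2).$$

Computing $H$ along a path that avoids the face gives $V(W)=V(W_1)+V(W_2)$.

**The remaining case.** Now every face without poles has at least six sides. Euler's formula gives

$$\sum_{\text{faces}}(6-\text{length})=8 .$$

At most four faces meet a pole, and each contributes at most $2$. Thus there are exactly four such faces, each has four sides, and none contains both poles.

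Let $p$ be the black pole and $w_1,w_2$ its neighbors. Its two faces are $pw_1uw_2$ and $pw_1u'w_2$, where $u\ne u'$ because the degrees are at most three. Replace these five vertices by a new black pole attached to the outer edges of $u$ and $u'$. Call the result $W'$.

Fix a coloring of $W'$, with colors $x,y$ at the new pole and the pair $\beta$ at the white pole. Its extensions to $W$ are the ordered pairs $(a,b)$ of distinct colors outside $\{x,y\}$. There are $(q-2)(q-3)$ of them. By (4.1) and inclusion–exclusion, the sum of $f(a,b)$ over them is $2f(x,y)$. Hence

$$Z_0(W)=(q-2)(q-3)Z_0(W'),\qquad Z_2(W)=2Z_2(W'),$$

and so

$$D(W)=2D(W')+3Z_0(W';4).\tag{A.1}$$

At $q=4$ there are two extensions. The label at the pole is unchanged, because $a+b=x+y$. The edge $w_1u$ takes each of the other two labels in one of the extensions. A path from $p$ can reach the outer region at $w_1$ by crossing only that edge. So if the coloring of $W'$ has height difference $H'$, its two extensions have $H=H'+1$ and $H=H'-1$. This gives

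$$V(W)=2V(W')+2Z_0(W';4).\tag{A.2}$$

By (A.1) and (A.2), $D(W)-\frac32V(W)=2\big(D(W')-\frac32V(W')\big)\ge0$, which completes the induction. ∎
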